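# Fully connected quantum optimizer with exponential protection against photon loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** A network of Kerr parametric oscillators can represent a fully connected Ising problem with one oscillator per spin, and it tolerates the loss of a few photons. Coherent annealing nevertheless has to be fast compared with the loss, which is a severe restriction for hard instances. We remove this restriction. Each spin is stored in a dissipatively stabilized grid state, and a single Josephson shunt generates arbitrary couplings through flat-topped periodic potentials. For every number of spins $N$ and every annealing schedule of duration $T$, we show that the output distribution differs from that of a decoherence-free annealer by an amount that is linear in $N$ and $T$ and exponentially small in $(\Gamma/\kappa)^{1/3}$. Here $\kappa$ is the photon loss rate and $\Gamma$ the stabilization rate. The tolerable loss rate thus decreases only polylogarithmically with size and annealing time. In particular, any instance of number partitioning can be solved in a single run, with probability close to one, at a loss rate that is inverse polynomial in the length of the input.

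---

Many combinatorial tasks amount to minimizing an Ising energy [1]

$$E(s)=\sum_n b_ns_n+\sum_{n<l}J_{nl}s_ns_l,\qquad s_n=\pm1 .$$

In the number partitioning problem (NPP), for instance, positive integers $c_1,\dots,c_N$ must be split into two groups whose sums are as close as possible. This corresponds to $b_n=0$ and $J_{nl}=c_nc_l$, so every spin interacts with every other.

A quantum annealer [2,3] starts from the state $|+\rangle^{\otimes N}$ and evolves under ($\hbar=1$)

$$H_A(t)=-\sum_nA_n(t)\sigma^x_n+\sum_nb_n(t)\sigma^z_n+\sum_{n<l}J_{nl}(t)\sigma^z_n\sigma^z_l .\tag{1}$$

We call any piecewise continuous choice of the coefficients a *schedule*, and the closed system (1) the *ideal annealer*. Small spectral gaps can force a schedule to be exponentially long. A useful device must therefore combine dense couplings with very long coherence.

## Two remaining challenges

Building on work by Goto [4], Nigg, Lörch and Tiwari [5] proposed to join $N$ Kerr parametric oscillators (KPOs) by a common shunt, so that flux quantization couples all pairs. Their simulations of a four-spin NPP gave success probabilities above $1/2$ even when several photons were lost.

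The first remaining challenge is programmability, since the couplings of Ref. [5] have a product form. Arbitrary couplings can be obtained with $N(N-1)/2$ KPOs [6], or with $N$ phase-modulated KPOs on a bus [7]. In the latter scheme the effective couplings of dense problems are weakened by a factor of about $N$, and the photon lifetime has to grow to compensate.

The second challenge is the loss itself. A KPO encodes a spin in the coherent states $|\pm\alpha\rangle$, on which the annihilation operator acts as $\alpha\sigma^z$. This is harmless once the spins have frozen. Before that, it dephases them at first order in $\kappa$. Ref. [5] accordingly requires an annealing rate that is below the adiabatic threshold but well above $\kappa$. When the threshold is exponentially small, this calls for exponentially small loss. At long times, lossy KPO networks are found numerically to approach a thermal-like distribution [8].

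Error correction for annealers [9] and fault-tolerant computation [10] use additional physical qubits. For a single system, Lebreuilly *et al.* [11] showed that engineered dissipation combined with error-transparent Hamiltonians [12] can suppress errors to any fixed order. Their result concerns finite-dimensional spaces and time-independent generators, and its prefactor is not quantified.

Closest to our approach is the scheme of Sellem *et al.* [13,14], which stabilizes the grid states of Gottesman, Kitaev and Preskill (GKP) [15]. They derived an exponentially long lifetime for one idle qubit under quadrature noise. Their analysis did not extend to photon loss, for which the evidence has remained numerical [13,14,16]. Related proposals provide protected GKP memories and particular gates [17].

Here we combine the common shunt of Ref. [5] and the dissipators of Ref. [13] with a new annealing Hamiltonian. We obtain an explicit error bound that holds under photon loss, at finite energy, for any $N$ and throughout any schedule. To our knowledge, it is also the first analytical proof that these dissipators protect even a single qubit exponentially against photon loss.

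## Grid state Ising machine

We use the quadratures $q=(a+a^\dagger)/\sqrt{2\pi}$ and $p=-i(a-a^\dagger)/\sqrt{2\pi}$. Then $[q,p]=i/\pi$, and $e^{i\pi q}$ shifts $p$ by one. Grid states are concentrated near integer values of both $q$ and $p$. The operators

$$\sigma^z=\operatorname{sgn}\cos\pi q,\qquad \sigma^x=\operatorname{sgn}\cos\pi p,\qquad\sigma^y=i\sigma^x\sigma^z$$

obey the Pauli algebra on the whole Hilbert space. The fractional parts of $q$ and $p$, called the syndromes, commute with these operators and with each other. An oscillator thus factorizes into a spin and a syndrome system [13,18].

The obvious representation of $\sigma^z$ by a Josephson potential is $\cos\pi q$. Its magnitude depends on the syndrome, however, so syndrome fluctuations would become noise in the couplings. We therefore flatten the cosine. For an integer $m$, let

$$z(\theta)=\nu\int_\theta^{\pi/2}\sin^{2m-1}u\,du,\qquad \nu=\frac{(2m-1)!!}{(2m-2)!!}\le2\sqrt{m/\pi}.\tag{2}$$

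This function is known in signal processing as a maximally flat filter response [19]. It is a combination of $\cos\theta,\cos3\theta,\dots,\cos(2m-1)\theta$, has the sign of $\cos\theta$, and satisfies (see Methods)

$$0\le1-|z(\theta)|\le\sin^{2m}\theta .\tag{3}$$

The Hamiltonian of the machine is

$$H(t)=-\sum_nA_n\,z(\pi p_n)+\sum_nb_n\,z(\pi q_n)+\sum_{n<l}J_{nl}\,z(\pi q_n+\pi q_l).\tag{4}$$

It commutes with all syndromes and is close to (1) whenever they are small.

To keep the syndromes small, each oscillator is subject to the four jump operators of Ref. [13], which we write in symmetric order:

$$L_{1,2}=e^{\pm i\pi q}(1\mp\epsilon p)e^{\pm i\pi q}-1,\qquad L_{3,4}=e^{\pm i\pi p}(1\pm\epsilon q)e^{\pm i\pi p}-1 .$$

With photon loss into a bath of thermal occupation $\bar n$, the master equation is

$$\dot\rho=-i[H,\rho]+\sum_{n=1}^N\Big(\Gamma\sum_{j=1}^4\mathcal D[L_{j,n}]+\kappa(\bar n+1)\mathcal D[a_n]+\kappa\bar n\,\mathcal D[a_n^\dagger]\Big)\rho ,\tag{5}$$

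where $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$. For $\bar n=0$ the loss term is that of Ref. [5].

A run has four steps.

1. Prepare every oscillator in the squeezed vacuum with $\langle q^2\rangle=4m$ and $\langle p^2\rangle=1/(16\pi^2m)$.
2. Let the grid form, with $H=0$, during the time $t_0=710\,m^2/\Gamma$.
3. Apply the schedule for $0\le t\le T$.
4. Measure each $q_n$ by homodyne detection and report $s_n=\operatorname{sgn}\cos\pi q_n$.

No intermediate measurement is needed.

## Physical implementation

Consider $N$ high-impedance oscillators of common frequency $\omega$. Each is linked by a tunable inductive coupler to one superconducting loop, which is closed by a split Josephson junction. If the self-inductance of the loop and the junction capacitance are negligible, flux quantization fixes the phase across this shunt. In the rotating frame its energy is

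$$-E_J(t)\cos\Big[\pi\sum_nw_n(q_n\cos\omega t+p_n\sin\omega t)\Big],$$

where $w_n$ is set by coupler $n$.

Following Refs. [13,20], $E_J(t)$ is held at zero except for short pulses of either sign. A pulse at $\omega t=0$ (mod $2\pi$), with $w_n=w_l=k$ and all other couplers off, applies $\cos k\pi(q_n+q_l)$. With one coupler on it applies $\cos k\pi q_n$, or $\cos k\pi p_n$ if it comes a quarter period later. We cycle through $k=1,3,\dots,2m-1$, with pulse areas proportional to the Fourier coefficients of $z$. In the rotating wave approximation this produces any one term of (4). The dissipators are generated as in Ref. [13], with a fixed number of damped auxiliary resonators per oscillator.

It is enough to apply one term at a time. Take a target schedule of duration $\tau$ with $K\le N(N+3)/2$ terms, whose absolute coefficients sum to at most $\Lambda$. Divide it into $r$ equal intervals. In each interval apply the terms successively, each with its integrated coefficient. The exact and sequential propagators of an interval agree to first order, and each has a remainder of norm at most $(\Lambda\tau/r)^2/2$. The total error is therefore at most $(\Lambda\tau)^2/r$. With amplitude $\Gamma/3$ and switching time $t_s$, the sequence lasts

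$$T\le3\Lambda\tau/\Gamma+rKt_s .\tag{6}$$

This sequence is itself a schedule. Hence $N$ couplers and one shunt realize every coupling matrix, at the cost of a longer run. As we show next, the length of the run enters the required photon lifetime only logarithmically.

## Robustness to dissipation

Our main result is the following. *Let $m\ge6$, and suppose that for all $n$ and $t$*

$$\epsilon=\frac1{16m},\qquad\kappa\le\frac{\Gamma}{2000\,m^3},\qquad\bar n\le m,\qquad|A_n|+|b_n|+\sum_{l\ne n}|J_{nl}|\le\frac\Gamma3 .\tag{7}$$

*For any set $\Omega$ of spin configurations, let $P(\Omega)$ be the probability that a run governed by (5) returns an element of $\Omega$. Let $P_{\rm id}(\Omega)$ be the same probability for the ideal annealer with the same schedule. Then*

$$\boxed{\;|P(\Omega)-P_{\rm id}(\Omega)|\le40\,N\,\Gamma(t_0+T)\,4^{-m}.\;}\tag{8}$$

The proof is given in Methods. The last condition in (7) only fixes the energy scale, since any schedule can be slowed down to meet it. No assumption is made about gaps or adiabaticity, and $\kappa$ may exceed every coupling $J_{nl}$.

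For the largest $m$ allowed by (7), we have $4^{-m}\le4\exp[-0.11(\Gamma/\kappa)^{1/3}]$. Equivalently, accuracy $\delta$ is reached with

$$\frac\Gamma\kappa=O\!\left(\log^3\frac{N(1+\Gamma T)}{\delta}\right).\tag{9}$$

This replaces the requirement that the annealing rate be large compared with $\kappa$.

The mechanism is as follows. Photon loss makes each quadrature diffuse and contracts it towards the origin. The dissipators oppose both effects with a bounded, periodic restoring force. Since the contraction grows with distance, it overcomes this force far from the origin. This is what makes loss harder to treat than quadrature noise. Moreover, the harmonics of $H$ displace the oscillators by up to $2m-1$ lattice sites and could carry them into that region.

We show that this does not happen. For $y=q_n$ or $p_n$ and all $t\in[0,T]$,

$$\langle y^{2m}\rangle\le M^m,\qquad M=40m^3,\tag{10}$$

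$$\langle\sin^{2m}\pi y\rangle\le\mu,\qquad\mu=50\cdot16^{-m}.\tag{11}$$

The first bound confines the envelope of the state and keeps the photon number finite. The second confines the state to the grid. Every process that disturbs the encoded spins carries a high power of $\sin\pi q_n$ or $\sin\pi p_n$, and is therefore exponentially weak.

## Application to number partitioning

Consider an NPP, or any Ising problem with integer coefficients, and let $W=\sum|b_n|+\sum|J_{nl}|\ge1$. Fix $0<\delta<1$ and lower a uniform transverse field linearly from $W/\delta^2$ to $\delta/N$. We show in Methods that the ideal annealer then finds an optimum with probability at least $1-3\delta$, for a duration with

$$\log(\Lambda\tau)=O\big(N\log(NW/\delta)\big).$$

We run this schedule through the single shunt with $r=\lceil(\Lambda\tau)^2/\delta\rceil$, and choose $m$ such that (8) is at most $\delta$. By (6) and (9), at fixed $\Gamma t_s$, one run returns an exact optimum with probability at least $1-5\delta$ for

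$$\Gamma/\kappa=O\big(N^3\log^3(NW/\delta)\big).$$

This ratio is polynomial in the length of the input, for every instance.

The worst-case schedule just described is slow, and we claim no speedup for it. Faster schedules are protected equally well. A polynomial duration requires only $\Gamma/\kappa=O(\log^3N)$, and a duration $2^{O(N)}$ requires $\Gamma/\kappa=O(N^3)$. The terms of (1) generate a universal gate set, so the latter case includes quantum minimum finding [21], with additional oscillators as workspace. Its quadratic advantage over exhaustive search thus survives inverse polynomial loss.

The constants in (7) and (8) are not optimized. For $N=1000$ and $\Gamma T=10^{12}$, they guarantee an error below one percent with $m=31$ and $\Gamma/\kappa=6\times10^7$, in a run that lasts more than $10^4$ photon lifetimes. Such parameters are beyond present circuits, as is the effective impedance seen by the shunt, which grows as $m^2$. The bound applies to the rotating-frame equation (5), with ideal initial squeezing and homodyne detection. It does not cover corrections to the rotating wave approximation, photon dephasing or quasiparticles.

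In conclusion, a fully programmable optimizer with one storage oscillator per spin and a single shunt can reproduce the ideal quantum annealer for times exponentially longer than the photon lifetime. The protection acts during the whole anneal, including the stage in which the spins are in superposition. We leave open whether the exponent $1/3$ can be raised to the value $1/2$ found for an idle qubit under quadrature noise [13].

## Methods

We write $\mathcal L_n^\dagger$ for the adjoint of the dissipative part of (5) on oscillator $n$, and drop the index when possible. As is usual for bosonic master equations, we differentiate expectation values with the adjoint generator and do not discuss operator domains. The envelope calculation below, repeated with any exponent in place of $m$, shows that no moment diverges in finite time.

The dissipative part is invariant under $(q,p)\to(p,-q)$, so each estimate need only be derived for one quadrature. We abbreviate $S=\sin\theta$ and $C=\cos\theta$.

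### Flat-top potential

The function $z$ is even and satisfies $z(0)=1$ and $z(\theta+\pi)=-z(\theta)$. For $0\le\theta\le\pi/2$, the substitution $\sin u=Sx$ gives

$$1-z(\theta)=\nu S^{2m}\int_0^1\frac{x^{2m-1}dx}{\sqrt{1-S^2x^2}}\le\nu S^{2m}\int_0^1\frac{x^{2m-1}dx}{\sqrt{1-x^2}}=S^{2m},$$

which proves (3).

Let $u_n\in[-\pi/2,\pi/2)$ be $\pi q_n$ modulo $\pi$. Then $z(\pi q_n+\pi q_l)=\sigma_n^z\sigma_l^z\,z(u_n+u_l)$, and

$$1-z(u_n+u_l)\le2\big(|\sin u_n|+|\sin u_l|\big)^{2m}\le4^m\big(\sin^{2m}u_n+\sin^{2m}u_l\big).\tag{12}$$

For $|u_n+u_l|\le\pi/2$ the first inequality follows from (3). Otherwise it holds because $|\sin u_n|+|\sin u_l|\ge1$. The second inequality follows from convexity.

Finally, write $z=\sum_kz_ke^{ik\theta}$. Since $z'=-\nu S^{2m-1}$, the numbers $|kz_k|/\nu$ form a binomial distribution, and

$$\sum_k|kz_k|\cosh kx=\nu\cosh^{2m-1}x\le\nu e^{mx^2}.\tag{13}$$

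### Motion of one quadrature

Write $L_j=B_j-1$ and $V=e^{i\pi q}$, so that $B_{1,2}=V^{\pm2}(1-\epsilon\mp\epsilon p)$. For Hermitian $F$,

$$\mathcal D^\dagger[L_j]F=\mathcal D^\dagger[B_j]F-\tfrac12\big([F,B_j]+\text{h.c.}\big).\tag{14}$$

Let $F=f(\theta)$ with $\theta=\pi q$, so that $[f,p]=if'$. For each of $j=1,2$, the first term of (14) is $\epsilon^2f''/2$ and the second is $-\epsilon\sin2\theta\,f'$, in agreement with Ref. [14]. Adding the bath gives

$$Gf=Df''-\Big(2\Gamma\epsilon\sin2\theta+\frac{\kappa\theta}2\Big)f',\qquad D=\Gamma\epsilon^2+\frac{\pi\kappa}4(2\bar n+1).\tag{15}$$

By (7), $\Gamma\epsilon^2\le D\le\frac32\Gamma\epsilon^2$. The operators $L_{3,4}$ commute with every function of $q$ of period two. For such functions, $\mathcal L^\dagger f=Gf$ exactly.

### Confinement of the envelope

Let $Q(p)=16m^3+p^2$, $g=Q^m$ and $\lambda=1/(4\sqrt m)$. The logarithmic derivatives of $g$ and $Q^{m-1}$ are bounded in modulus by $\lambda$. Also,

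$$g'=2mpQ^{m-1},\qquad0\le g''\le4m^2Q^{m-1}.$$

There are three contributions to the evolution of $\langle g(p)\rangle$.

*The operators $L_{1,2}$.* Put $d_+=g(p+2)-g(p)$, $d_-=g(p)-g(p-2)$ and $v(p)=p[g(p+1)-g(p-1)]\ge0$. Equation (14) gives

$$\sum_{j=1,2}\mathcal D^\dagger[L_j]g=[1-\epsilon(p+1)]^2d_+-[1+\epsilon(p-1)]^2d_-+\epsilon\,(VvV+\text{h.c.}).$$

Since $(V-V^\dagger)v(V^\dagger-V)\ge0$, we have

$$VvV+\text{h.c.}\le v(p+1)+v(p-1)=(p+1)d_++(p-1)d_- .$$

Collecting terms,

$$\sum_{j=1,2}\mathcal D^\dagger[L_j]g\le(1-\epsilon+\epsilon^2+\epsilon^2p^2)(d_+-d_-)-\epsilon(1-2\epsilon)\,p\,(d_++d_-).$$

The second difference satisfies $0\le d_+-d_-\le16m^2e^{2\lambda}Q^{m-1}\le20m^2Q^{m-1}$. Because $g$ is an even polynomial with positive coefficients, $p(d_++d_-)\ge4pg'$. With $\epsilon=1/(16m)$ and $1-2\epsilon\ge15/16$, this contribution is at most

$$\Gamma\Big(20m^2+\frac5{64}p^2-\frac{30}{64}p^2\Big)Q^{m-1}.$$

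*The operators $L_{3,4}$ and the bath.* These act through (15) with $\theta=\pi p$. Dropping the negative term $-\kappa pg'/2$ leaves at most

$$\Big(\frac{4m^2D}{\pi^2}+\frac{\Gamma|p|}{4\pi}\Big)Q^{m-1}\le\Gamma\Big(1+\frac{p^2}{64}\Big)Q^{m-1}.$$

*The Hamiltonian.* The operator

$$g^{-1/2}[V^k,g]g^{-1/2}=V^k\,\frac{g(p)-g(p+k)}{\sqrt{g(p)g(p+k)}}$$

has norm at most $2\sinh(\lambda|k|/2)\le\lambda|k|\cosh(\lambda k/2)$. Every term of $H$ that fails to commute with $g(p)$ is a multiple of $\sum_kz_kV^k\otimes U_k$, with unitaries $U_k$ acting on the other oscillators. Equations (7) and (13) therefore give

$$i[H,g]\le\frac\Gamma3\lambda\nu\,e^{m\lambda^2/4}g\le\frac\Gamma8\,g .$$

This bound is independent of $N$.

We add the three contributions and use $p^2=Q-16m^3$ and $m\ge6$. The result is

$$\frac{d\langle g\rangle}{dt}\le\Gamma\Big\langle\Big(21m^2+6m^3-\frac Q4\Big)Q^{m-1}\Big\rangle\le\frac\Gamma4\big\langle(M-Q)Q^{m-1}\big\rangle\le\frac{\Gamma}{4m}\big(M^m-\langle g\rangle\big).$$

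The last step uses the convexity of $x^m$.

A centered Gaussian satisfies $\langle y^{2m}\rangle\le(m\langle y^2\rangle)^m$. In the initial state, Minkowski's inequality then gives $\langle g\rangle^{1/m}\le16m^3+4m^2\le M$ for both quadratures. Hence (10) holds for all $t\ge-t_0$.

### Confinement to the grid

Let $\theta=\pi y$. The operator $S^{2m}$ commutes with $H$, so it evolves under (15) alone:

$$GS^{2m}=2mS^{2m-2}\Big\{\big[(2m-1)D-4\Gamma\epsilon S^2\big]C^2-DS^2-\frac{\kappa\theta}2SC\Big\}.$$

The conditions (7) imply $(2m-1)D\le3\Gamma\epsilon/16$ and

$$\frac\kappa2|\theta SC|\le\Gamma\epsilon S^2C^2+\frac{\kappa^2\theta^2}{16\Gamma\epsilon}\le\Gamma\epsilon S^2C^2+\frac D2\,x,\qquad x=\frac{y^2}{16M}.$$

It follows that

$$GS^{2m}\le2m\Big\{3\Gamma\epsilon\Big(\frac1{16}-S^2\Big)S^{2m-2}C^2-DS^{2m}+\frac D2xS^{2m-2}\Big\}.$$

The maximum of $(1/16-S^2)S^{2m-2}$ is at most $16^{-m}/(2m)$, so the first term in braces is at most $24D\,16^{-m}$. For the last term, $xS^{2m-2}\le x^m+S^{2m}$, and $\langle x^m\rangle\le16^{-m}$ by (10). Thus

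$$\frac{d}{dt}\langle S^{2m}\rangle\le mD\big(49\cdot16^{-m}-\langle S^{2m}\rangle\big).$$

For $y=p$, the initial state has $\langle S^{2m}\rangle\le\langle(\pi p)^{2m}\rangle\le16^{-m}$, so (11) holds for all $t\ge-t_0$. For $y=q$, the initial value is at most one and $e^{-mDt_0}\le e^{-710m/256}\le16^{-m}$, so (11) holds for $t\ge0$.

We also need the action of $G$ on $z$. From (2), (7) and (15),

$$|Gz|=\nu S^{2m-2}\Big|\big[(2m-1)D-4\Gamma\epsilon S^2\big]C-\frac{\kappa\theta}2S\Big|\le\nu\Gamma\epsilon\,S^{2m-2}\Big(4+\frac{|y|}{30\sqrt M}\Big).$$

Hölder's inequality, together with (10), (11) and $\mu^{1/m}\ge1/16$, gives $\langle|y|^jS^{2m-2}\rangle\le16M^{j/2}\mu$ for $j=0,1,2$. In addition, $\langle S^{4m-4}\rangle\le\mu$. Whenever (11) holds, we therefore have

$$\langle(Gz)^2\rangle^{1/2}\le4.2\,\nu\Gamma\epsilon\sqrt\mu\le0.9\,\Gamma\,4^{-m},\tag{16}$$

$$\langle|Gz|\rangle\le4.2\,\nu\Gamma\epsilon\cdot16\mu\le240\,\Gamma\,m^{-1/2}16^{-m}.\tag{17}$$

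### Error of the encoded evolution

Define a linear map from spin operators to oscillator operators by

$$\Phi_n(1)=1,\quad\Phi_n(\sigma^z)=z(\pi q_n),\quad\Phi_n(\sigma^x)=z(\pi p_n),\quad\Phi_n(\sigma^y)=iz(\pi p_n)z(\pi q_n),$$

and let $\Phi=\bigotimes_n\Phi_n$. At fixed syndromes, $\Phi_n$ is the Pauli channel with independent bit and phase flips of probabilities $(1-|z(\pi q_n)|)/2$ and $(1-|z(\pi p_n)|)/2$. Hence it does not increase operator norms. By (3), at fixed syndromes it changes any $N$-spin operator $O$ by at most $e_n\|O\|$, where

$$e_n=\sin^{2m}\pi q_n+\sin^{2m}\pi p_n .$$

Let $O(t)$ solve $\dot O=-i[H_A,O]$, with $O(T)$ the projector onto $\Omega$. Then $0\le O\le1$, and $P_{\rm id}(\Omega)$ is the expectation of $O(0)$ in $|+\rangle^{\otimes N}$. The quantity $F(t)=\operatorname{Tr}\rho(t)\Phi(O(t))$ obeys

$$\dot F=\sum_n\big\langle\mathcal L_n^\dagger\Phi(O)\big\rangle+i\big\langle[H,\Phi(O)]-\Phi([H_A,O])\big\rangle .\tag{18}$$

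*Dissipative part.* Expand $O=\sum_{\alpha=0,x,y,z}\sigma_n^\alpha\otimes O_\alpha$. Each $O_\alpha$, and hence its image on the other oscillators, has norm at most one. The term $\alpha=0$ contributes nothing. By the Cauchy–Schwarz inequality and (16), the terms $\alpha=x,z$ contribute at most $0.9\,\Gamma4^{-m}$ each.

For $\alpha=y$ we use the identity

$$\mathcal D^\dagger[L](XY)=(\mathcal D^\dagger[L]X)Y+X(\mathcal D^\dagger[L]Y)+[L^\dagger,X][Y,L]$$

with $X=z(\pi p)$ and $Y=z(\pi q)$. After summing over jump operators, each of the first two terms is again bounded by (16). The third vanishes for every $L_j$, because $L_j$ and $L_j^\dagger$ commute with one of the two factors. For $L=a$ or $a^\dagger$ it equals $\frac\pi2z'(\pi p)z'(\pi q)$ up to a phase. Its total contribution is at most

$$(2\bar n+1)\kappa\,\frac\pi2\nu^2\sqrt\mu\le0.01\,\Gamma4^{-m}.$$

The sum over $n$ in (18) is therefore bounded in modulus by $4N\Gamma4^{-m}$.

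*Hamiltonian part.* All operators in this part commute with the syndromes, which can thus be treated as numbers. Apart from its coefficient, a term of $H$ has the form $\zeta\sigma$. Here $\sigma$ is the corresponding Pauli product in $H_A$, and $\zeta\in[-1,1]$ depends on the syndromes.

Let $\Phi_\sigma$ collect the factors of $\Phi$ on the support of $\sigma$, and let $O'$ be the image of $O$ under the remaining factors. Then

$$[\zeta\sigma,\Phi(O)]-\Phi([\sigma,O])=(\zeta-1)[\sigma,\Phi_\sigma O']+[\sigma,(\Phi_\sigma-1)O']-(\Phi_\sigma-1)[\sigma,O'].$$

The norm of the right side is at most $2(1-\zeta)+4\sum_ne_n$, where the sum runs over the support of $\sigma$. By (3), (11) and (12), its average over the syndromes is at most $10\mu$ for a one-spin term and $(4\cdot4^m+16)\mu$ for a two-spin term. When the last condition of (7) is summed over $n$, each two-spin term is counted twice. The Hamiltonian part of (18) is thus bounded by

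$$\frac{N\Gamma}3(2\cdot4^m+8)\mu\le34N\Gamma4^{-m}.$$

Integrating (18) gives

$$|F(T)-F(0)|\le38N\Gamma T\,4^{-m}.\tag{19}$$

### Preparation and readout

The value $F(T)$ is the probability of $\Omega$ when each measured spin is flipped with probability $(1-|z(\pi q_n)|)/2$. Therefore $|F(T)-P(\Omega)|\le N\mu/2$.

At $t=0$ the oscillators are in a product state. Consequently $F(0)=\operatorname{Tr}\varrho^{\otimes N}O(0)$, where $\varrho$ is a spin state with $\operatorname{Tr}\varrho\,\sigma^x=\langle z(\pi p)\rangle$.

We have $1-z(\theta)\le\theta^{2m}$ for all $\theta$. This follows from (3) for $|\theta|\le\pi/2$, and from $\theta^{2m}\ge2$ otherwise. The squeezed vacuum thus has $1-\langle z(\pi p)\rangle\le16^{-m}$. For $y=p$, the bound (17) holds throughout the preparation, so

$$1-\operatorname{Tr}\varrho\,\sigma^x\le\big(1+240\cdot710\,m^{3/2}\big)16^{-m}\le1.8\times10^5\,m^{3/2}16^{-m}.$$

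The infidelity of $\varrho^{\otimes N}$ with $|+\rangle^{\otimes N}$ is at most $N/2$ times this quantity. The trace distance is at most the square root of the infidelity, and hence

$$|F(0)-P_{\rm id}(\Omega)|\le300\sqrt N\,m^{3/4}4^{-m}.$$

The preparation and readout errors together are smaller than $40N\Gamma t_04^{-m}$. With (19), this proves (8).

### A schedule for every instance

Let $H_A=E-A\sum_n\sigma^x_n$, with ground state $\psi$ and ground energy $E_0$. The Ising part satisfies $\|E\|\le W$.

At $A=W/\delta^2$, comparison with the trial state $|+\rangle^{\otimes N}$ gives $A\langle\psi|\sum_n(1-\sigma_n^x)|\psi\rangle\le W$. The infidelity of these two states is then at most $W/(2A)$, and their trace distance is at most $\delta$.

At $A=\delta/N$, comparison with an optimal configuration gives $\langle\psi|E|\psi\rangle-\min E\le NA=\delta$. Since $E$ takes integer values, a measurement of $\psi$ is optimal with probability at least $1-\delta$.

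It remains to bound the gap $\Delta$ along the ramp. By the Perron–Frobenius theorem, $\psi(s)>0$. For configurations $s,s'$ that differ in one spin, the eigenvalue equation gives

$$\psi(s')/\psi(s)\le N+2W/A\le3NW/\delta .$$

For real $f$, a sum over the edges of the hypercube gives

$$\langle f\psi|H_A-E_0|f\psi\rangle=A\sum_{\{s,s'\}}\psi(s)\psi(s')\,[f(s)-f(s')]^2 .$$

The Laplacian of the hypercube has gap two. Taking $f\psi$ orthogonal to $\psi$, we obtain

$$\Delta\ge2A\Big(\frac{\min\psi}{\max\psi}\Big)^2\ge\frac{2\delta}N\Big(\frac{\delta}{3NW}\Big)^{2N}.$$

For a linear ramp of duration $\tau$, with a nondegenerate ground state and minimal gap $\Delta$, the adiabatic theorem of Ref. [22] bounds the final distance from the ground state by $(2h/\Delta^2+7h^2/\Delta^3)/\tau$. Here $h=\|H_A(\tau)-H_A(0)\|\le NW/\delta^2$. This distance is at most $\delta$ for a duration with $\log(\Lambda\tau)=O(N\log(NW/\delta))$. The three errors add up to at most $3\delta$.
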